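\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Which ALE spaces occur in desingularizations of $\C^3/G$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An \emph{axis} of a finite subgroup $G\subset SU(3)$ is a complex line $L\subset\C^3$ whose pointwise stabilizer $H$ is nontrivial. The axes give the codimension two singularities of $\C^3/G$, and the singularity transverse to $L$ is $\C^2/H$. Far out along $L$, a quasi-ALE Calabi--Yau desingularization of $\C^3/G$ looks like $\C\times X$, where $X$ is one of Kronheimer's ALE spaces. We shall determine which ALE spaces occur, for every $G$ and every $L$.

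Joyce \cite[Theorem 3.1]{J1} studied this question when $H$ is \emph{normal} in $G$. He classified the ALE spaces $X$ for which the action of $K=G/H$ on $\C\times\C^2/H$ persists on $\C\times X$, in terms of lifts of $K$ to the extended Weyl group. One then desingularizes $\C^3/G$ by resolving $(\C\times X)/K$. He left the non-normal case aside. There the construction produces only a desingularization of $\C^3/N$, where $N$ is the normalizer of $H$, and this need not give anything for $\C^3/G$. The normality hypothesis excludes every group acting irreducibly on $\C^3$.

Our main result, Theorem \ref{main}, removes the hypothesis. \emph{For any $G$ and any axis, an ALE space occurs along that axis if and only if it satisfies Joyce's condition for $K=N/H$.} Each such space is realized exactly, with no genericity assumption on its periods. It is realized on a smooth crepant resolution of a deformation of $\C^3/G$, which is nonsingular at infinity along all the axes and carries a complete Calabi--Yau metric. One cannot in general prescribe the ALE spaces on all axes independently, as Joyce noticed for $G=\Z_2^2$.

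Much is known about metrics once the complex manifold is given. Joyce constructed quasi-ALE Calabi--Yau metrics on crepant resolutions \cite{J2} and on suitable deformations \cite[\S 9.9]{J3}. Conlon, Degeratu and Rochon \cite{CDR} extended this theory to other cones. Chiu, Conlon and Rochon \cite{CCR} treat smoothings of certain hypersurface cones with orbifold links. Our \S 4 follows the same pattern of gluing and perturbing. On the algebraic side, the deformations in the toric case are studied in \cite{Al,CFP}, but for abelian $G$ every $H$ is normal. The new point here is the existence of the complex manifolds for non-normal $H$. Its proof uses the classification of finite subgroups of $SU(3)$.

Section 2 recalls ALE spaces and Joyce's condition. In \S 3 we state the theorem and deal with necessity and with the normal case, and \S 4 constructs the metrics. Sections 5 and 6 give two general ways of making desingularizations, and \S 7 completes the proof. Section 8 discusses topology and the interaction between axes.

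\section{ALE spaces and admissible periods}

Write $V=\C^3$, and let $\mu_3$ be the centre of $SU(3)$. Fix an axis $L$, with $H$ as above. The normalizer $N$ of $H$ is the stabilizer of $L$. The action of $K=N/H$ on $L$ is an injection $\phi:K\to U(1)$, so $K$ is cyclic, of order $k$ say. Let $\Gamma$ be the Dynkin diagram of $H$, let $W$ be its Weyl group, and let $\h$ be the second complex cohomology of the minimal resolution of $\C^2/H$. The action of $K$ on this resolution gives $\psi:K\to\Aut\Gamma$.

We use the following facts from \cite{Sl,Kr}. The semiuniversal deformation $\mathcal S\to\h/W$ of $\C^2/H$ is equivariant for the normalizer of $H$ in $GL(2,\C)$, and scalars act on $\h$ with weight 2. Write $S_\beta$ for its fibres. The cohomology of the minimal resolution of $S_\beta$ is identified with $\h$, up to $W$, and $\beta$ is the class of the holomorphic 2-form. For real $\alpha\in\h$, Kronheimer's space $X_{\alpha,\beta}$ is a crepant partial resolution of $S_\beta$ with K\"ahler class $\alpha$. It is smooth exactly when $(\alpha,\beta)$ lies in the set $U$ of pairs not both annihilated by any root. The group $W$ acts freely on $U$, and $U/W$ classifies fibres of $\mathcal S$ with a relatively ample real class on the minimal resolution.

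Call $(\alpha,\beta)\in U$ \emph{admissible} if $\psi$ lifts to a homomorphism $\chi:K\to\Aut\Gamma\ltimes W$ such that
\begin{equation}\label{adm}
\chi(g)\alpha=\alpha\quad\text{and}\quad\phi(g)\chi(g)\beta=\beta\qquad\text{for all }g\in K.
\end{equation}
Equivalently, its class in $U/W$ is fixed by $K$. The lift is unique. By \cite[Theorem 3.1]{J1} applied to $N$, this is the condition for $K$ to act on $\C\times X_{\alpha,\beta}$, preserving the Calabi--Yau structure and with the given action at infinity. We call the pair \emph{untwisted} if $\chi$ is $W$-conjugate to $\psi$, and \emph{twisted} otherwise. Pairs with $\beta=0$ are untwisted.

When $H=\Z_n$, a point of $U/W$ is a set of $n$ distinct points $(a_i,u_i)\in\R\times\C$ with sum zero, and $S_\beta$ is the surface $xy=P(u)=\prod(u-u_i)$. Condition \eqref{adm} says that the set is invariant under $(a,u)\mapsto\pm(a,\phi(g)u)$, with the minus sign when $g$ inverts $H$. For admissible pairs with $\beta\ne0$ this has three consequences.
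\begin{itemize}
\item[(A)] If $N$ is abelian then $k\le n$. If moreover $k=n$, then $\alpha=0$ and $P=u^n-c$.
\item[(B)] If $k=2$ and the generator inverts $H$, the symmetry is $(a,u)\mapsto(-a,u)$. The pair is untwisted when at most one point has $a=0$.
\item[(C)] If $\mu_3\subset G$ and $n\le5$, then $n\ge3$ and $P=u^{n-3}(u^3-c)$. For $n=3$ we have $\alpha=0$. If an element of $N$ inverts $H$, then $\alpha=0$ for $n=4$, and $\alpha=(a,-a,0,0,0)$ for $n=5$.
\end{itemize}

\section{Desingularizations and their limits}

A \emph{conical deformation} of $V/G$ is a flat family $t:\mathcal Z\to\C$ with central fibre $V/G$, where $\mathcal Z$ is an affine cone whose grading extends that of $V/G$, and $\deg t=1$. The volume form of $V/G$ extends uniquely to a relative volume form $\Omega$ of weight 3. Put $Z=t^{-1}(1)$. A \emph{desingularization} $(Y,\kappa)$ is a projective crepant resolution $Y\to Z$ with a relatively ample real divisor class $\kappa$. We often specify $\mathcal Z$ by inhomogeneous equations for $Z$. A term has \emph{order} $m$ if it acquires the factor $t^m$ on homogenizing.

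Take a unit vector $v\in L$. Its image in $\mathcal Z$ has stabilizer $\phi(K)$ in $\C^*$. Choose a $\phi(K)$-invariant germ $\Sigma\subset\mathcal Z$ transverse to the orbit, meeting $t=0$ in $(v+L^\perp)/H$. Then $t:\Sigma\to\C$ is a deformation of $\C^2/H$. Scaling the \emph{slice} $\Sigma_t$ by $z=1/t$ puts it in $Z$. In this way $\Sigma\setminus\Sigma_0$ is a $k$-fold cover of a conical neighbourhood of the end of $L$.

For small $t\ne0$, the manifold $Y$ induces the minimal resolution of $\Sigma_t$. The classes of $\kappa$ and $\Omega/dz$ on it give a pair $(\alpha,\beta(t))$ modulo $W$. If these converge as $t\to0$, we call the result the \emph{limit} of $(Y,\kappa)$ along $L$. We say that $(Y,\kappa)$ is \emph{regular} if along every axis the limit exists and lies in $U$. This is the condition, in the language of \cite{J1}, of not being singular at infinity. Rescaling $\kappa$ and $t$ rescales $\alpha$ by $\R_{>0}$ and $\beta$ by $\C^*$, independently.

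There are two ways to compute limits. First, induce $\Sigma$ from $\mathcal S$ by a map $b(t)$. The form $t^2\Omega/dz$ is the standard 2-form times a function equal to 1 at the origin. By homogeneity its periods are $b(t)+o(|b(t)|)$, where we lift $b(t)$ to $\h$. So the limit exists exactly when $t^{-2}b(t)$ converges, and then $t^{-2}b(t)\to\beta$.

Secondly, write $\Sigma=\{F(\xi,t)=0\}$. Give the three coordinates $\xi$ the degrees of Klein's invariants, and give $t$ degree 1. Suppose that the part $F_0$ of lowest degree restricts at $t=0$ to the equation of $\C^2/H$. Rescaling $\xi$ by powers of $t$ turns the slices into a family with central fibre $\{F_0(\xi,1)=0\}$. The 2-forms converge, and a large ball carries all the homology. Hence the limit exists, and
\begin{equation}\label{initial}
S_\beta=\{F_0(\xi,1)=0\}.
\end{equation}
By the first method, such an $F$ exists whenever the limit does. Changing $\Sigma$ multiplies $t$ by a unit equal to 1 at the origin, so the limit is independent of $\Sigma$. A nonstandard choice of coordinates on $\Sigma_0$ may rescale $\beta$ and apply a symmetry of $\Gamma$. This will not matter, as we always realize sets of pairs closed under these changes.

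For $g\in K$, the slices at $t$ and $\phi(g)t$ have the same image in $Z$. Their markings differ by $\psi(g)$ and their coordinates $z$ by $\phi(g)$. So a limit is fixed by $K$ modulo $W$. This proves the `only if' statement of our main theorem.

\begin{thm}\label{main}
Let $G\subset SU(3)$ be any finite subgroup, $L$ any axis, and $(\alpha,\beta)\in U$. Then $\C^3/G$ has a regular desingularization with limit $(\alpha,\beta)$ along $L$ if and only if $(\alpha,\beta)$ is admissible.

Every regular desingularization $(Y,\kappa)$ has a complete Calabi--Yau metric in the class $\kappa$, with holomorphic volume form $\Omega$ and tangent cone $\C^3/G$ at infinity. Along each axis it converges, with all derivatives, to the product of $\C$ and the ALE space given by the limit.
\end{thm}

The next lemma is the second stage of Joyce's construction.

\begin{lem}\label{quot}
Let $M\lhd G$, and let $(Y_M,\kappa)$ be a regular desingularization of $V/M$ to which the action of $G/M$ extends, together with its conical deformation. Then $V/G$ has a regular desingularization with the same limit along every axis with $H\subset M$.
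\end{lem}

\begin{proof}
The group $G/M$ preserves $\Omega$, so the quotient of $Y_M$ has a projective crepant resolution \cite{BKR}. Give it the class $\kappa+\epsilon\eta$, where $\eta$ is a relatively ample combination of exceptional divisors and $\epsilon$ is small.

Consider an axis of $G$, and put $\bar H=H/(H\cap M)$. Induce the slices for $M$ equivariantly from $\mathcal S$, and rescale. Their resolutions extend over $t=0$ to a smooth family with $\bar H$-action and central fibre $X_{\alpha,\beta}$ (or $\C^2$, if $H\cap M=1$). The quotient family has locally constant singularities, so its minimal resolution is again a smooth family. The central fibre of this family resolves the deformation $S_\beta/\bar H$ of $\C^2/H$, and $\kappa+\epsilon\eta$ is relatively ample on it. Thus the limit exists and lies in $U$. If $\bar H=1$ it is unchanged.
\end{proof}

Taking $M=H$ and $Y_M=\C\times X_{\alpha,\beta}$ realizes all admissible pairs when $H$ is normal.

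\section{The Calabi--Yau metrics}

We prove the second part of Theorem \ref{main}. Let $(Y,\kappa)$ be regular, and put $dd^c=\frac i2\partial\bar\partial$. A \emph{potential} for a real divisor class means the system of local weights of a Hermitian metric, normalized so that its $dd^c$ represents the class.

\subsection{Coordinates}

The cone $V/G$ has depth 3 and $H^1(V\setminus0,\mathcal O)=0$. So a first order deformation which is locally trivial off the vertex is trivial. The invariants of $W$ have degree at least 2, so by regularity all components of any inducing map $b(t)\in\h/W$ are $O(t^4)$. Arguing order by order, we may therefore trivialize $\mathcal Z$ modulo $t^3$. By versality we may induce the slices from $\mathcal S$ equivariantly and compatibly with this trivialization.

Since $U\to U/W$ is a covering, $t^{-2}b(t)$ lifts to a function $\beta(t)$ holomorphic at $0$. Near the end of $L$, the $k$-fold cover of $Y$ is now
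\[
\{(z,x):|z|\gg1,\ x\in X_{\alpha,\beta(1/z)},\ \rho(x)<3\epsilon|z|\},
\]
where $\rho$ is the radius. On it $\Omega=(1+O(z^{-3}))\,dz\wedge\Omega_X$.

\subsection{The model along an axis}

For fixed $a$, the spaces $X_{a,\beta}$ together form a K\"ahler quotient \cite{Kr}. Its K\"ahler form has a natural potential $\varphi_a$ for the tautological class $a$. Over a compact subset of $\C^2/H$ missing the vertex, and for small $\beta$, the complex structure of this quotient is independent of small $a$. There we have a smooth expansion
\[
\varphi_a=\rho^2+\ell(a)+O(|a|^2),
\]
with $\ell$ linear in $a$. The potential $\ell(a)$ is pluriharmonic on $\beta=0$, where the tautological bundles are flat.

In a local trivialization pulled back from $\mathcal S$, the function $\rho^2$ has no term linear in $\beta,\bar\beta$. Indeed, by the linearized Monge--Amp\`ere equation such a term is harmonic on $\C^2\setminus0$. It has degree zero, so it is constant. It also has weight $\pm2$ under the scalar circle, so it vanishes.

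Put $\Phi_L=|z|^2+\varphi_\alpha(x)$. By scaling, $\varphi_\alpha(x)=|t|^{-2}\varphi_{|t|^2\alpha}(tx)$. Hence on the overlap $\epsilon\le\rho/|z|\le2\epsilon$,
\begin{equation}\label{overlap}
\Phi_L=|t|^{-2}(1+\rho_0^2)+\ell(\alpha)+O(|t|^2),
\end{equation}
where $\rho_0$ is the Euclidean radius on $\Sigma_0$.

The same expansion shows that $dd^c\varphi_\alpha$ is bounded, with all derivatives, for the metric $|dt|^2+g_X$. Since $|dt|=|z|^{-2}|dz|$, its cube is $O(|z|^{-4})$. The fibres are exactly Ricci-flat. So $dd^c\Phi_L$ tends to the product metric, and has the required volume form up to a factor $1+O(|z|^{-3})$. The fibre metrics are $K$-invariant by Kronheimer's uniqueness theorem, so these estimates survive averaging over $K$.

\subsection{Gluing}

Compactify $Z$ as $(\mathcal Z\setminus0)/\C^*$. The divisor at infinity is $D=\mathbb P(V)/G$. Let $D^\circ$ be the complement of the axes in $D$, near which the compactification is an orbifold. Using the trivialization, choose $r$ near $D^\circ$ so that $|t|^2r^2$ is smooth and agrees with its Euclidean value up to $O(|t|^3)$.

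Extend $\kappa$ across $D^\circ$. The real Picard group of $D^\circ$ is generated by the normal bundle. So, after adding a multiple of $D$, the class $\kappa$ has a smooth potential $\ell'$ near $D^\circ$ which is pluriharmonic on $D^\circ$. In the conical metric, $dd^c\ell'=O(r^{-3})$.

On a simultaneous resolution of $\Sigma$ we have $H^1(\mathcal O)=0$, so the extension of $\kappa$ is the tautological class $\alpha$. Thus $\ell'-\ell(\alpha)$ is a function. It is pluriharmonic on $\Sigma_0\setminus0$, so by Hartogs' theorem it is the real part of a holomorphic function there. Extend this function to $\Sigma$, add its real part to $\Phi_L$, and average over $K$. By \eqref{overlap}, we now have $\Phi_L-(r^2+\ell')=O(r^{-1})$ on the overlap, and each derivative gains a factor $r^{-1}$.

Cutting off gives a potential $\Phi$ for $\kappa$ outside a compact set. The form $dd^c\Phi$ is K\"ahler and tends to the models. Its Ricci potential is $O(r^{-3})$ with all derivatives.

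Patch $\Phi$ to a positively curved potential for the ample class $\kappa$, using a cut-off function pulled back from $Z$. The resulting form is positive on the kernel of the derivative of $Y\to Z$. Let $\sigma=\log(1+\sum|x_i|^2)$, where the $x_i$ span the functions on $Z$ of degree at most $d$, for a sufficiently divisible $d$. Then $\sigma$ is a strictly plurisubharmonic exhaustion of $Z$. Also $|d\sigma|$ is bounded, since $e^\sigma$ is comparable to $r^{2d}$ and $|dx_i|=O(r^{d-1})$.

Add $C\theta(\sigma)$ to the potential, where $\theta'\ge0$ equals 1 below $T$ and 0 above $2T$, and $|\theta''|\le2/T$. Take first $C$ and then $T$ large. This gives a K\"ahler form $\omega_0$ on $Y$ equal to $dd^c\Phi$ near infinity.

\subsection{The Monge--Amp\`ere equation}

We use Hein's existence theorem \cite[Proposition 4.1]{He}, in the form applied in \cite{Li,Sz}. Suppose that a complete K\"ahler 3-fold has bounded geometry, $\mathrm{Ric}\ge-Cr^{-2}$, balls of radius $s$ with volume comparable to $s^6$, and relatively connected annuli. If $f=O(r^{-3})$ has bounded derivatives, then $(\omega_0+dd^cv)^3=e^f\omega_0^3$ has a K\"ahler solution with $v$ and all its derivatives bounded.

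Our $\omega_0$ satisfies these conditions by its description at infinity, so we obtain a complete Calabi--Yau metric. Along any divergent sequence of points, $v$ subconverges to a bounded function on $\C^3$ or on $\C\times X_{\alpha,\beta}$. This function solves the equation with $f=0$, and hence a linear uniformly elliptic equation in divergence form. The limit space is Ricci-flat, so the Harnack inequality \cite{SC} makes the function constant. Thus $dd^cv\to0$ with all derivatives, as required.

\section{Deforming partial resolutions}

The method of this section is a graded version of the local-to-global arguments of Friedman \cite{Fr} and Gross \cite{Gr}. Functions on $V$ have positive weight, so a deformation of order $m$ has weight $-m$.

\subsection{Obstructions}

The following is a standard use of the Bia\l ynicki-Birula decomposition; compare \cite{Te,HR}.

\begin{lem}\label{weights}
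Let $Y_0$ be a smooth variety with a $\C^*$-action, projective and equivariant over an affine cone. Then $H^q(Y_0,\Omega^p)$ has no negative weights. If $Y_0$ is a 3-fold, a compact curve with zero class in $H^4(Y_0,\C)$ has zero class in $H^2(Y_0,\Omega^2)$.
\end{lem}

\begin{proof}
Filter $Y_0$ by the attracting sets of the fixed components $F$. Let $N_+$ and $N_-$ be the attracting and repelling normal bundles, with $N_-$ of rank $c$. The local cohomology of $\Omega^p$ along a stratum is computed from the groups
\[
H^{q-c}\bigl(F,\Omega^p|_F\otimes\operatorname{Sym}(N_+^*\oplus N_-)\otimes\det N_-\bigr).
\]
Their weights are nonnegative, and their weight zero parts are $H^{q-c}(F,\Omega_F^{p-c})$. The latter have total dimension $\sum_F\dim H^*(F)=\dim H^*(Y_0)$. So the Hodge--de Rham spectral sequence degenerates in weight zero, which gives the last claim.
\end{proof}

Let $Y_0\xrightarrow{\pi}X'\to V/G$ be projective crepant morphisms, with $Y_0$ smooth. Suppose that $X'$ has hypersurface singularities and affine singular locus. As $\Omega$ has weight 3, the groups $H^q(Y_0,T)$ have no weights below $-3$.

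Let $\mathcal P$ be the cone of $R\pi_*T\to R\mathcal Hom(\Omega^1_{X'},\mathcal O)$. It is supported on the singular locus and has no cohomology above degree 1. So there is an exact sequence
\begin{equation}\label{seq}
T^1(X')\to H^0(\mathcal H^1\mathcal P)\to H^2(Y_0,T)\to T^2(X')\to0.
\end{equation}
Here $\mathcal H^1\mathcal P$ contains $\mathcal T^1/\mathcal J$, where $\mathcal J$ is the image of $R^1\pi_*T$. We conclude:
\begin{itemize}
\item[$(*)$] For $m\ge4$ there are no obstructions of weight $-m$ to deforming $X'$, and every section of $\mathcal T^1$ of weight $-m$ is induced, modulo $\mathcal J$, by an element of $T^1(X')$.
\end{itemize}
At each singular point $p$ we have $\mathcal J\subset\mathfrak m_p\mathcal T^1$. This is because the map $R^1\pi_*T\to\mathcal T^1/\mathfrak m_p\mathcal T^1$ factors through $H^1(\{y\},T|_y)=0$, for any $y\in\pi^{-1}(p)$.

Graded formal deformations of $X'$ over a positively graded polynomial ring are algebraic. Indeed, line bundles lift because $H^2(\mathcal O)=0$, and the nonnegative powers of an ample bundle have no higher cohomology. So its section ring lifts flatly, one weight at a time, and we take Proj. The resulting family is projective and crepant over a graded deformation of $V/G$, and ample classes stay ample. Every point of it flows under $\C^*$ to a fixed point of $X'$. Smoothness may therefore be tested near those fixed points.

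\subsection{Untwisted pairs}

\begin{prop}\label{untw}
Choose an untwisted admissible pair $(\alpha_L,\beta_L)$ on each orbit of axes, such that $X_{\alpha_L,0}$ has at worst $A_1$ singularities. Then some regular desingularization has all these limits.
\end{prop}

\begin{proof}
We may assume that $\chi=\psi$ and that each $\alpha_L$ is dominant.

\emph{The partial resolution.} By \cite[Corollary 1.4.3]{BCHM}, there is a projective $X_c\to V/G$ extracting exactly the compact crepant divisors. Let $Y_0\to X_c$ be a $\mathbb Q$-factorial terminal model. It is smooth, as are its flops \cite{BKR,Ko}. Let $\kappa_0$ be a real combination of exceptional divisors restricting to the $\alpha_L$, with very general coefficients on the compact divisors.

Run the $\kappa_0$-minimal model program over $X_c$. By dominance it contracts no divisor. Rename its end product $Y_0$, and let $\pi:Y_0\to X'$ be the ample model. Adding to $\kappa_0$ a large ample class from $X_c$ gives an ample class $\kappa$ on $X'$ restricting to the $\alpha_L$.

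The fibres of $\pi$ have dimension at most one, so $X'$ has compound Du Val singularities \cite{Re}. Its singular locus consists of points and noncompact curves of transverse type $A_1$. By the choice of $\kappa_0$, a curve contracted by $\pi$ has zero intersection with every compact divisor. These divisors span $H_4(Y_0)$, so its class in $H^4(Y_0,\C)$ vanishes.

\emph{The periods.} Let $E\subset Y_0$ be the fibre over the vertex. The weights of $H^2(V\setminus0,T)$ are at most $-4$. So, by the Leray spectral sequence, the $\beta_L$ come from a class of weight $-2$ in $H^1(Y_0\setminus E,T)$. The obstruction to extending it over $E$ lies in the weight 1 part of $H^2_E(\Omega^2)$. This is dual to the weight $-1$ part of $H^1(Y_0,\Omega^1)$, which is zero. Further obstructions have weight at most $-4$. We obtain a deformation of $Y_0$ over $\C[s_0]$, where $\deg s_0=2$, with transverse periods $s_0\beta_L+O(s_0^2)$. It blows down to a deformation of $X'$.

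\emph{Isolated singular points.} At a singular fixed point $p$, write $X'=\{f=0\}$, where $f$ has weight $d$ and the coordinates have weights $w_i$. Then $\sum w_i-d=3$. Suppose that $p$ is isolated. Split $f$ into a nondegenerate quadratic form in $r$ variables and a function of order at least three in the others. For each of the other variables $x_i$, a monomial $x_i^ax_j$ with $a\ge2$ must occur. The resulting linear equations force $w_i=dq_i$ with $0<q_i<\frac12$. Thus
\[
3=d\bigl(r/2+\textstyle\sum q_i-1\bigr).
\]
The bracket is positive because the singularity is canonical. It is at most 1, with equality only for a node. So either $d\ge4$, or $p$ is a node and $d=3$.

In both cases some $\xi_p\in T^1(X')$ of weight $-d$ generates $\mathcal T^1$ at $p$ and vanishes in $\mathcal T^1$ at general points of the singular curves. For $d\ge4$ this follows from $(*)$. For a node, the obstruction in \eqref{seq} is the class of the exceptional curve in $H^2(\Omega^2)$ \cite[\S4]{Fr}, which vanishes by Lemma \ref{weights}.

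\emph{Points on singular curves.} Let $\gamma$ be a branch of the singular locus at the fixed point $p$, belonging to a simple root $\delta$. Since $\beta(\delta)\ne0$, equation \eqref{adm} shows that $K$ acts freely on the orbit of $\delta$. So $\gamma$ is normalized by the coordinate $z$ of weight 1. Along $\gamma$ the Hessian of $f$ has rank 3 and kernel $\gamma'$. Counting weights shows that its adjugate is
\[
c\,z^{d-4}\gamma'\otimes\gamma',\qquad c\ne0.
\]
If the Hessian has rank at most 1 at $p$, the adjugate has entries in $\mathfrak m_p^2$, and so $d\ge6$. Otherwise $f=xy+g_1^2g_2$, where $g_1$ defines $\gamma$ in a plane. The adjugate is then a constant times $g_2\,\nu\otimes\nu$, where $\nu$ is the Hamiltonian field of $g_1$. This field lifts to the normalization, and the lift vanishes at $z=0$ if $\gamma$ is singular. Therefore $d\ge4$, with equality only if $X'$ is locally $\C\times\C^2/\Z_2$. When $d>4$, use $(*)$ to choose $\xi_p$ of weight $-d$ generating $\mathcal T^1$ at $p$.

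\emph{The family.} By $(*)$, our deformation extends over $\C[s_0,(s_p)]$ with Kodaira--Spencer classes $\xi_p$. The total space is smooth at each $p$ for which $\xi_p$ was chosen. At the remaining singular fixed points, weights and the choice of the $\xi_p$ force the equation $x_1^2+x_2^2+x_3^2=c\,\beta(\delta)^2s_0^2$, with $c\ne0$. So the total space is smooth where $s_0\ne0$, and the general fibre is smooth.

Restrict to $s_0=t^2$ and $s_p=c_pt^{d(p)}$, with $c_p$ general. The versal deformation of $X_{\alpha_L,0}$ has base $\h/W_{\alpha_L}$, with coordinates of weights 2 and 4. The $s_p$ change these coordinates only by $O(t^3)$ and $O(t^5)$ respectively. Hence the limits are $(\alpha_L,\beta_L)$.
\end{proof}

\subsection{Monomial groups}

Let $D_n\cong\Z_n^2$ be the group of diagonal elements of $SU(3)$ of order dividing $n$, where $n\ge2$. Let $S_3$ act on $V$ by permutations multiplied by their signs. With $x_i=z_i^n$ and $u=z_1z_2z_3$, the equation
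\begin{equation}\label{tn}
x_1x_2x_3-u^n=x_1+x_2+x_3
\end{equation}
is an $S_3$-invariant deformation of $V/D_n$. It is smooth, since a singular point would have $u=0$ and $x=\pm(1,1,1)$. By \eqref{initial}, each axis has limit surface $xy=u^n+1$.

Now let $G=A\rtimes\Z_3$ or $A\rtimes S_3$, with $A$ diagonal and not scalar. In the second case $A$ is either $D_n$ or the group $D_n'$ of order $3n^2$ generated by $D_n$ and $\diag(\lambda^{-2},\lambda,\lambda)$, where $\lambda=e^{2\pi i/3n}$ \cite{GL}.

\begin{prop}\label{chart}
Let $G=A\rtimes\Z_3$ or $D'_n\rtimes S_3$, and let $L$ be fixed by an element lying over a 3-cycle. Then every admissible pair $(0,\beta)$ is the limit along $L$ of a regular desingularization.
\end{prop}

\begin{proof}
The toric variety $V/A$ is given by an equilateral triangle in a plane lattice. The lattice is hexagonal, since it has a rotation of order 3. Take a lattice point nearest to the centre and different from it. For $D_n'$, take it on a median. Its $\Z_3$-orbit spans an invariant triangle $\tau$, whose chart is $\C^3$ if $\mu_3\not\subset A$, and $\C^3/\mu_3$ otherwise.

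Omit the centre. Give the vertices of $\tau$ height 0 and the other lattice points height 1, and perturb the heights by $\epsilon|v|^2$. This defines an invariant projective subdivision with $\tau$ as a cell. Every other cell is inscribed in a circle and contains no lattice points except its vertices. The hexagonal lattice has no primitive rectangle, so these cells are primitive triangles.

Let $X'$ be the quotient of this toric variety by $\Z_3$. No proper nonzero face of the cone over $\tau$, and no other nonzero cone, is invariant. So $X'$ is smooth outside its central chart. That chart is $\C\times\C^2/\Z_3$ or $V/D_3$, with the standard grading, and it contains $L$.

Smooth the chart by $\C\times S_{t^2\beta}$ in the first case. In the second, use \eqref{tn} with $n=3$, which suffices by (C). Both deformations are trivial modulo $t^4$. By Lemma \ref{weights} applied over the chart, $\mathcal J$ has no sections of weight below $-3$. So $(*)$ extends the deformation of the chart to $X'$, order by order, and equivariantly under $S_3/\Z_3$ if this group is present. The general fibre is smooth. Along the coordinate axes $X'$ is already resolved, and the limits there are $(\alpha,0)$ with $\alpha$ ample. Lemma \ref{quot} completes the proof.
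\end{proof}

\section{Reflection groups}

Let $R$ be one of the reflection groups $\{\pm1\}\times I_2(l)$, $G(l,l,3)$, $B_3$, $H_3$, $G_{24}$, $G_{27}$ of \cite{ST}, and put $M=R\cap SU(3)$. Then $V/M$ is the double cover $w^2=\Delta$ of $V/R\cong\C^3$, where $\Delta$ is the square of the product of the equations of the mirrors. The axes of $M$ are the lines where $n\ge2$ mirrors meet, and we call these $n$-fold axes. Each has $H=\Z_n$, and its pointwise stabilizer $R_L$ is dihedral. Choose invariants $u,y$ of $R_L$ on $L^\perp$, of degrees $2,n$, so that its discriminant is $\delta_L=y^2-u^n$.

The data for the last four groups are classical; see \cite{ST,Ba}. The last column is explained below.
\[
\begin{array}{c|c|c|c|c|c|c}
R&|M|&\text{degrees}&\deg\Delta&n&k&\deg f,\deg g\\\hline
B_3&24&2,4,6&18&2,3,4&2&4,6\\
H_3&60&2,6,10&30&2,3,5&2&6,10\\
G_{24}&168&4,6,14&42&3,4&2&12,14\\
G_{27}&1080&6,12,30&90&3,3,4,5&6&12,30
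\end{array}
\]
In these groups, the negative of a reflection in $R_L$ lies in $M$ and inverts $H$. The invariant of lowest degree is nonzero on every axis, and so is the sextic for $G_{24}$. For $B_3$ and $H_3$ this holds because the axes are real. In the other cases the invariant defines a smooth plane curve, and a point of such a curve has cyclic projective stabilizer. It follows that the axes with the largest $n$ map onto a complete intersection curve $f=g=0$ in $V/R$, with degrees as in the table. We may take $f,g$ to be coordinates, except for $G_{24}$, where $g$ is the third coordinate and $f$ is the equation of a cusp in the first two.

Let $G\rhd M$ normalize $R$ and preserve $\Delta$. If $G=M$ is in the table, we allow the orbit of axes with the largest $n$ to be \emph{marked}.

\begin{prop}\label{refl}
For each $n$-fold axis of $M$ let $P_L(u)$ be monic of degree $n$, and suppose that $G$ permutes the functions $(P_L-u^n)/\delta_L$. For unmarked $L$, suppose that $P_L$ has simple roots with sum zero. For marked $L$, suppose that $P_L=u^2Q_L$ and that $Q_L$ has simple roots.

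Then $V/M$ has a $G/M$-invariant regular desingularization with limit surfaces $w^2=y^2-P_L(u)$. On unmarked axes $\alpha=0$. On marked axes the points of the limit are, up to translation, $(\pm a,0)$ and $(0,u_i)$, where the $u_i$ are the roots of $Q_L$. (If $R=B_3$ has a marked orbit, we allow a small perturbation of the unmarked $P_L$.)
\end{prop}

\begin{proof}
We construct a deformation $w^2=\Delta+\sum t^mh_m$. On a slice, its branch divisor has an equivariant normal form
\[
y^2-u^n-\textstyle\sum_jc_j(t)u^{n-j}.
\]
On unmarked axes $2\le j\le n$. On marked axes we require each $h_m$ to lie in $(y,u)^2$, and we use coordinate changes preserving $y=u=0$. Then $1\le j\le n-2$. Adding $t^mh_m$ changes the $t^m$ coefficients of the $c_j$ according to the class of $h_m\delta_L/\Delta$. This class is taken modulo $(y,u^{n-1})$ in the unmarked case, and modulo $(y^2,yu,u^n)$ in the marked case.

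By \eqref{initial}, we need $c_j=p_jt^{2j}+O(t^{2j+1})$, where the $p_j$ are the coefficients of $P_L$. So at order $m$ we have only to correct those $c_j$ with $2j\ge m$. The correction needed is an invariant collection of \emph{polynomials} $\varphi_L=\sum_j\gamma_jz^{2j-m}u^{n-j}$, where $z$ is the coordinate on $L$. For $m\ge3$ put
\[
h_m=\Delta\sum_L\varphi_L/\delta_L.
\]
This is a polynomial invariant under $R$ and $G$. Two axes share at most one mirror. So the contribution of the other axes to $h_m\delta_L/\Delta$ vanishes to order $2n-2$ along $L$. Being $R_L$-invariant, it lies in $(y,u^{n-1})$, and in $(y^2,yu,u^{n-1})$ if $n\ge3$. It can therefore affect only $c_1$, at the harmless order $m\ge3$.

At order 1 there is nothing to do. At order 2 we must produce $p_1$ on the marked axes. For $G_{27}$, invariance gives $p_1=0$. For the other three groups, take $h_2$ to be a multiple of $\Delta\sum\ell^{-2}$, where $\ell$ runs over the roots. By the same order of vanishing this affects only $c_1$. It does change $c_1$, provided that the sum over the roots vanishing on $L$ is nonzero at a point of $L^\perp$ with $y=0$. For the real groups the sum is positive at such a real point. The roots of $G_{24}$ are the signed permutations of $(2,0,0)$, $(\eta,\eta,0)$ and $(1,1,\bar\eta)$, where $\eta=(1+\sqrt{-7})/2$. For a coordinate axis the sum is $a+b\eta^{-2}$ with $a,b>0$, which is nonzero. The induction ends at $m=2\max n$.

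If no orbit is marked, add a general constant. Its order $\deg\Delta$ exceeds every $2n$, so the limits are unchanged and $Z$ is smooth. Take $Y=Z$ and $\kappa=0$.

If an orbit is marked, the branch equation vanishes twice along the complete intersection $f=g=0$. So it has the form $Af^2+Bfg+Cg^2$. For $G_{24}$, first add a constant to $f$ to make the curve smooth. Then add small general constants to $A,B,C$. These changes have order at least $6,10,12,30$ for the four groups. So they leave the limits unchanged, apart from a small change on the 3-fold axes of $B_3$.

Blow up the curve in $\C^3$. The strict transform of the branch divisor moves without base points as the constants vary, so it is smooth by Bertini's theorem. The double cover is then a crepant resolution. Let $\kappa$ be a negative multiple of its exceptional divisor. On a marked slice this divisor is the $(-2)$-curve over $y=u=0$, which gives the stated $\alpha$.
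\end{proof}

\section{The finite subgroups of $SU(3)$}

We now realize an arbitrary admissible pair. By \S3 we may assume that $L$ is not $G$-invariant. By Proposition \ref{untw} we may assume that $\beta\ne0$. Whenever we apply that proposition, we choose pairs with $\beta=0$ on the other orbits.

By Blichfeldt's classification \cite{MBD,YY}, the group $G$ is reducible, or monomial as in \S5.3, or one of eight primitive groups. These are the groups of orders 60, 168 and 1080 in \S6, the products of the first two with $\mu_3$, and the Hessian groups of orders 108, 216 and 648.

We shall use one local observation repeatedly. Suppose that the slices along an axis with $H=\Z_n$ have equation $F+t^6h+O(t^7)$. The normal forms of \S6 show that the limit exists and has $P=u^{n-3}(u^3-c)$, with $c\ne0$, in each of these cases:
\begin{itemize}
\item[(S3)] $n=3$, and $h\ne0$ on the axis;
\item[(S4)] $n=4$, the remainder is $O(t^9)$, $h=0$ on the axis, and $dh$ is nonzero on the kernel of the Hessian of $F$;
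\item[(S5)] $n=5$, the slices are singular along a section which is $O(t^7)$, and the quadratic part of $h$ is nonzero on that kernel.
\end{itemize}

\subsection{Reducible groups}

Here $G$ preserves the $z_1$-axis, and we regard it as a nonabelian subgroup of $U(2)$. The line $L$ is the mirror of a cyclic group $H$ of reflections of order $n$, and $N$ is abelian. Let $c$ be the number of scalars in $G$. Let $\bar G$ be the image of $G$ in $PU(2)$, and let $m$ be the order of the stabilizer of $L$ in $\bar G$. Then $n\mid m$ and $nk=mc$. By (A), $c\le k\le n$.

Suppose that the orbit of $L$ has two elements. Then $N\supset D_n$, so $N=D_n$ and $k=n$. After a diagonal conjugation, $G\subset D_n\rtimes S_3$. By (A), equation \eqref{tn} and Lemma \ref{quot} realize every pair.

Suppose that $\bar G$ is dihedral and the orbit is larger. Then $m=n=2$. If $k=1$, Proposition \ref{untw} applies. If $k=c=2$, then $\alpha=0$. Write $G=A\rtimes H$, where $A$ is diagonal and $H$ interchanges $z_2$ and $z_3$. For $a\in A$ the scalar $\det a$ lies in $G$, so it is $\pm1$. Thus $M=(A\cap SU(2))\rtimes H$ has index at most 2. It belongs to $R=\{\pm1\}\times I_2(l)$ with $l$ even, and $G$ preserves $z_1^2$ and $(z_2^l-z_3^l)^2$. Apply Proposition \ref{refl}, with $u^l-1$ on the $z_1$-axis and polynomials $u^2-c'$ on the mirrors, and then Lemma \ref{quot}.

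Suppose that $\bar G$ is tetrahedral, octahedral or icosahedral. The normal closure of $H$ is one of the reflection groups $G(4,2,2)$, $G_4$, $G_5$, $G_8$, $G_{12}$, $G_{16}$, $G_{20}$, $G_{22}$ \cite{ST}. Its centre has order at most $n$ only for $G_4,G_8,G_{12}$, where $n=3,4,2$. The inequality $c\le n$ then forces $G$ to equal this group.

Let $p,q$ be the basic invariants, of degrees $(4,6)$, $(8,12)$ or $(6,8)$. Let $x=z_1^n$, and let $w$ be $z_1$ times the product of the mirror equations. The relation is $w^n=x\delta(p,q)$, where $\delta$ is the discriminant. Deform it to
\begin{align*}
G_4:&\quad w^3+qw=x(p^3-q^2+1)+c',\\
G_8:&\quad w^4+pq=x(p^3-q^2+1)+c',\\
G_{12}:&\quad w^2+pq^2=x(p^4-q^3+1)+c'.
\end{align*}
By \eqref{initial}, the limit on the $z_1$-axis is the smooth surface $w^n=\delta+1$. Along $L$ we get $P=u^3+u$, $u^4+1$ and $u^2+1$, up to scale. For general $c'$ the 3-fold is smooth, and this realizes all pairs with $\alpha=0$.

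By (A), only $G_4$, with $k=2$, has other pairs. Their points are $(a,\pm u_1)$ and $(-2a,0)$. Take $c'=0$. The singular points are then three nodes, at $w=x=q=p^3+1=0$. The divisor $w=x=0$ is relatively ample on one small resolution and anti-ample on another. Its class on the limit surface $xy=w(w^2+1)$ is nonzero. So we obtain both signs of $a$.

\subsection{Monomial groups}

Let $G=A\rtimes\Z_3$ or $A\rtimes S_3$ be irreducible. The group $D_2\rtimes S_3$ is the group of order 24 in \S6, and is treated in \S7.3.

Suppose that all coordinates are nonzero on $L$. Then $H=\Z_3$ and $N\cap A\subset\mu_3$. If $\alpha\ne0$, then $\mu_3\not\subset G$ by (C), so $N$ is $\Z_3$ or $S_3$. The pair is then untwisted by (B), and Proposition \ref{untw} applies. If $\alpha=0$, use Proposition \ref{chart}, unless $G=D_l\rtimes S_3$. In that case use Proposition \ref{refl} for $G(l,l,3)$, with polynomials $u^n-c$ on the other orbits of axes, and then Lemma \ref{quot}.

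Suppose that exactly one coordinate vanishes on $L$. Then $H=\Z_2$ lies over a transposition, and $k\le2$ by (A). The elements $\diag(\lambda^{-2},\lambda,\lambda)$ of $A$, suitably permuted, show that $A=D_2$.

Finally, let $L$ be the $z_1$-axis, and put $n=|H\cap A|$, so that $A\supset D_n$. If $H\subset A$, then (A) applied to the group $A$ gives $A=D_n$, $\alpha=0$ and $P=u^n-c$. Use \eqref{tn} and Lemma \ref{quot}.

Otherwise $G=A\rtimes S_3$, and $n=2m$ is even. The surface $\C^2/H$ is $w^2=s(y^2-4s^m)$, where $s=(z_2z_3)^2$ and $y=z_2^n+z_3^n$. Its versal deformation adds the monomials $1,s,\dots,s^m,y$. The group $D_n$ acts by $(w,s,y)\mapsto(\zeta w,\zeta^2s,y)$, where $\zeta^n=1$. For $n\ge4$, the only invariant deformation is
\begin{equation}\label{dn}
w^2=s(y^2-4s^m-c).
\end{equation}
For $c\neq0$ it is not invariant under $D'_n$. So two cases remain.

\medskip\noindent\emph{The groups $D_n\rtimes S_3$ with $n=2m\ge4$.} The surface \eqref{dn} has two nodes, and its quotient by $K$ is $\C^2$. So an invariant class $\alpha$ is determined by its degrees $a_1,a_2>0$ on the two exceptional curves.

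Let $e_i$ be the elementary symmetric functions of the $z_j^n$, and now put $s=(z_1z_2z_3)^2$. Then $V/G$ is $w^2=s\,d(e_1,e_2,s^m)$, where $d(e_1,e_2,e_3)$ is the discriminant of $T^3-e_1T^2+e_2T-e_3$. We can write
\[
d(e_1,e_2,s^m+e_1-2)=f_1f_2+sh,\qquad f_1=e_2-2e_1+3,
\]
because $T=1$ is a double root when $s=f_1=0$. Add $s^{n-2}$ to $h$, and add general constants to $f_1,f_2,h$. Let $Z$ be
\[
w^2=s(f_1f_2+sh).
\]
Along $L$ the limit surface is $w^2=s(e_2^2-4s^m-4)$. One of its nodes lies on each of the curves $C_i=\{w=s=f_i=0\}$. The axes with $H=\Z_3$ satisfy (S3). Along the remaining axis, $s=e_1^2-4e_2=0$, the $A_1$ singularity persists.

By Sard's theorem, $Z$ is singular only along the smooth curves $C_1$ and $C_2$. It has transverse type $A_1$ there, except where they cross. At a crossing $h\ne0$, and completing the square gives $\xi\eta=f_1^2f_2^2$.

If $a_1>a_2$, blow up $C_1$ and then $C_2$. This is a crepant resolution, with exceptional divisors $E_1,E_2$. The class $-\frac12(a_1E_1+a_2E_2)$ has degree $a_i$ on a general fibre of $E_i$. On the three curves over a crossing it has degrees $\frac12(a_1-a_2)$, $a_2$ and $\frac12(a_1-a_2)$. So it is relatively ample. The case $a_2>a_1$ is symmetric. If $a_1=a_2$, add a general constant to $f_1f_2$ and blow up the resulting smooth curve.

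\medskip\noindent\emph{The group $(D_2\rtimes S_3)\times\mu_3$.} Here $H=\Z_4$, and by (C) there is one pair up to scale. With $f=e_1^2-4e_2$, the discriminant of $B_3$ is $\Delta=e_2^2fe_3+e_3^2(\cdots)$. Consider the $\mu_3$-invariant deformation
\[
w^2=\Delta+a\,e_2f^2+b\,e_3^2,
\]
with $a,b$ general. The 3-fold and 4-fold axes satisfy (S3) and (S4), and the 2-fold axis stays singular. Blow up the line $f=e_3=0$. As $a,b$ vary, the strict transform of the branch divisor has base locus $e_2=e_3/f=0$. Its equation has derivative $a\,de_2\ne0$ there. So the double cover is a smooth crepant resolution, and Lemma \ref{quot} applies.

\subsection{The groups of orders 24, 60, 168 and 1080}

For the first three groups, (B) applies. An untwisted pair is covered by Proposition \ref{untw}, since at most two of its $n\le5$ points have the same $a$. A twisted pair either has $\alpha=0$, or has $n\in\{4,5\}$ and exactly two points with $a\ne0$. Use Proposition \ref{refl}, marking the orbit of $L$ in the second case.

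For the group of order 1080, mark the 5-fold axes and take every $P_L$ of the form $u^{n-3}(u^3-c)$. By (C) this realizes all pairs.

\subsection{The groups of orders 180 and 504}

Let $G=M\times\mu_3$, with $M$ of order 60 or 168. Let $x,y,z$ be the basic invariants of $R$, in order of degree. Klein's discriminant $\Delta$ contains $z^3$, and we normalize its coefficient to be 1. Put $v=x^3$ and $q=xz$. Then $\Delta=z^3+\Delta'(v,q,y)$, and $V/G$ is the hypersurface
\[
F=v(w^2-\Delta')-q^3=0.
\]
The axes are those of $M$, on which $v\ne0=w$, and one further orbit with $H=\Z_3$, on which $v=q=0$ and $y,w\ne0$. By (C), each axis has at most one pair with $\beta\ne0$, up to scale. So it suffices to find one regular desingularization satisfying (S3), (S4) or (S5) on each axis with $|H|\ge3$.

For order 504, the polynomial $F$ has degree 54, and $y\ne0$ on every axis. Let the 4-fold axis be $w=0$, $v=v_0y^2$, $q=q_0y^3$. Add to $F$ a general combination of
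\[
y^6(v-v_0y^2),\qquad y^5(q-q_0y^3),\qquad 1.
\]
The result is smooth. The first two terms have order 6, and they give (S4) on the 4-fold axis and (S3) on the others.

For order 180, the polynomial $F$ has degree 36. The function $y/x^3$ takes different values on the 2-fold and 5-fold axes. Indeed, if $y$ is the sum of the sixth powers of the projections to the 5-fold axes, the values are $4/5$ and $26/25$. So we can choose $y,z$ such that the union of these two orbits has ideal $(w,q,f)$, where $f=y(y-v)$. Then $F$ lies in the square of this ideal.

Write $F$ as a quadratic form in $w,q,f$, and replace $f$ by $f+1$. Then add a general element of $(w,q,f+1)^2$ of degree at most 30. These elements include all quadratic forms with constant coefficients. So, by Bertini's theorem, blowing up the smooth curve $w=q=f+1=0$ gives a crepant resolution. The terms of order 6 include $w^2$, $vq^2$ and $vf^2$, which give (S3) and (S5). On the 2-fold axis the $A_1$ singularity persists and is resolved.

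\subsection{The Hessian groups}

These contain $E=D_3\rtimes\Z_3$ as a normal subgroup. We use Maschke's invariants \cite{Ma}. Put $a=\sum z_i^3$ and $b=z_1z_2z_3$, and let
\begin{gather*}
x=a^2-12\sum_{i<j}z_i^3z_j^3,\qquad y=\sqrt{432}\prod_{i<j}(z_i^3-z_j^3),\\
p=12b(27b^3-a^3),\quad q=a(a^3+216b^3),\quad\theta=a^6-540a^3b^3-5832b^6.
\end{gather*}
Then $\theta^2=p^3+q^3$, and $V/E$ is the hypersurface
\begin{equation}\label{hess}
y^2=x^3-3xq+2\theta
\end{equation}
in the variables $x,y,a,b$. Its axes have $H=\Z_3$, and on them $y=p=0$ and $x\ne0$.

\medskip\noindent\emph{Orders 108 and 216.} The quotient $Q=G/E$ is $\Z_4$ or the quaternion group. It fixes $x,y$ and acts on $(a,b)$ as a Kleinian group. So $V/G$ is the hypersurface \eqref{hess} in $\C^2\times\C^2/Q$. There is one new orbit of axes, $a=b=0$, with $H\cong Q$ and $N=H\times\mu_3$.

The $\mu_3$-invariant deformations of $\C^2/Q$ have a single parameter $\lambda$ or $\lambda^2$, with $\lambda$ of weight 6. They are
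\[
f_+f_-=r(r^3+\lambda)\qquad\text{and}\qquad(\theta+\lambda)(\theta-\lambda)=\prod_{\zeta^3=1}(p+\zeta q),
\]
where $f_\pm,r$ are the invariants of $\Z_4$. Write both as $f_+f_-=g_1\cdots g_l$, with $l=2$ or 3.

For $\lambda\ne0$, the invariant classes $\alpha$ are the combinations $\sum a_i\{f_+=g_i=0\}$. To see this, note that $\chi$ has two nonreal eigenvalues, so the invariant classes have dimension at most $l-1$. The divisors span a space of this dimension. Indeed, they do so on the exceptional curves of a small resolution of the total space over the $\lambda$-line, and these curves lift to the rational homology of the nearby fibres.

Given $\alpha$, multiply together the $g_i$ with equal $a_i$ to form $G_1,\dots,G_j$. Put $\lambda=x^2$, add general constants to $f_\pm$ and to the $G_i$, and define $Z\subset\C^5$ by
\[
f_+f_-=G_1\cdots G_j,\qquad y^2=x^3-3xq+2\theta+cx^2+c',
\]
with $c,c'$ general. The second equation defines a smooth 4-fold. Regard $f_\pm,G_i$ as coordinates on $\C^{j+2}$. The first equation then defines a toric variety. Since the coefficients attached to the $G_i$ are distinct, our class is ample on one of its small resolutions. By transversality of a general translate, this pulls back to a small resolution of $Z$.

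On the slice $x=1$ along $a=b=0$ we have $\lambda=t^6$, and the constants do not enter the initial form. So the limit is the chosen pair, up to scale. The other axes satisfy (S3), because of the term $cx^2$. By (C), this realizes all pairs on them too.

\medskip\noindent\emph{Order 648.} A further generator multiplies $x$ and $q$ by inverse primitive cube roots of unity, and fixes $p,y$. With $v=x^3$ and $s=xq$, the quotient is
\[
s^3-v\theta^2+vp^3=0,\qquad\text{where }2\theta=y^2-v+3s,
\]
in the variables $v,s,p,y$ of degrees $18,18,12,9$. There are three orbits of axes:
\begin{itemize}
\item $C_1=\{p=s=\theta=0\}$, of type $D_4$, with $k=9$;
\item $C_2=\{p=y=s-v=0\}$, of type $A_2$, with $k=18$;
\item $v=s=0$, of type $A_2$, with $k=3$.
\end{itemize}
An integer matrix of size at most 4 has no eigenvalue of order 9 or 18. So only the third orbit admits $\beta\ne0$, and by (C) it has one pair up to scale. For general $c,c'$, let $Z$ be
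\[
s^3+c'sp^2+(v+p+c)p^3=v\theta^2.
\]
The term $p^4$ gives (S3) on the third orbit. The slices along $C_1$ remain of type $D_4$, so any ample class gives a limit in $U$. Along $C_2$ the slices have one node and $\beta(t)\to0$. There $\alpha\ne0$, and $N$ contains an element inverting $H$. So $\alpha=(a,0,-a)$, and this limit also lies in $U$.

It remains to find a projective crepant resolution. By Bertini's theorem, $Z$ is singular only where $p=0$, and hence only along $C_1\cup C_2$. Blow up the origin, which is a triple point. The exceptional divisor is the cone over a plane cubic with one node. The new 3-fold can be singular on this divisor only at two points.

One is the point on $C_2$, where the local equation is $\xi^2+p^2=vy^2$. Elsewhere along $C_2$ the transverse Hessian is nondegenerate. So blowing up $C_2$ resolves this part crepantly.

The other is the vertex of the cone. It is again a triple point, with tangent cone $s^3+c'sp^2+cp^3=v\theta^2$ in the coordinates $s,p,v,\theta$. Blow it up. The exceptional cubic surface is singular only where it meets $C_1$. Along all of $C_1$ the equation is now
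\[
(\text{unit})\cdot\theta^2=s^3+c'sp^2+gp^3.
\]
Wherever the binary cubic has a repeated root, $g$ restricts to a coordinate on $C_1$. Blowing up $C_1$ gives $(\text{unit})\cdot\theta^2=p(s^3+c's+g)$ in the only chart where new singularities arise. This has a smooth curve of $A_1$ singularities, which one more blow-up resolves. Every step is crepant. This completes the proof of Theorem \ref{main}.

\section{Topology, and several axes}

Joyce's reason for introducing $\chi$ was that it changes the topology. This remains true for non-normal $H$.

Let $Y$ be a regular desingularization. Its boundary at infinity $\partial Y$ maps to the rational homology sphere $S^5/G$, collapsing a bouquet of 2-spheres over each point of the singular circles. The monodromy around the circle of $L$ generates $\chi_L(K)$. The Leray spectral sequence gives
\[
b^2(\partial Y)=\sum_L\dim\h_L^{\chi_L(K)},
\]
where the sum is over orbits of axes. For a crepant resolution of $V/G$, the same formula holds with $\psi_L$ in place of $\chi_L$.

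Write $\chi(g)=w\psi(g)$ for a generator $g$, and conjugate so that a general real fixed vector is dominant. Then both $w$ and $\psi(g)$ fix that vector. Hence $\dim\h^{\chi(K)}\le\dim\h^{\psi(K)}$. If equality holds, then $w$ fixes a regular vector, and so $w=1$. We have proved the following.

\begin{prop}
A regular desingularization with a twisted limit along some axis is not homeomorphic to any crepant resolution of $\C^3/G$.
\end{prop}

Theorem \ref{main} prescribes the limit along one orbit of axes, and Propositions \ref{untw} and \ref{refl} often prescribe them all. This cannot always be done. Joyce asserted in \cite[\S6.1]{J1} that for $G=\Z_2^2$ one cannot twist exactly two of the three axes. In our setting this has a short proof.

A conical deformation whose limits exist has the form $x_1x_2x_3-u^2=c+\sum b_ix_i$. In a regular desingularization, axis $i$ is twisted exactly when $b_i\ne0$. If $b_1=0$ and $b_2b_3\ne0$, then $Z$ is smooth. It is also factorial, since $x_1x_3-b_2$ is prime and its nonvanishing locus is an open subset of $\C^3$. So $Y=Z$ and $\kappa=0$, and the limit along the first axis is $(0,0)\notin U$. We have not determined the relations of this kind for general $G$.

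\end{document}
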